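# One energy estimate for the Navier–Stokes equations with large, slowly varying data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Paicu and Zhang on global regularity in $\mathbb R^3$ for the large data $(\varepsilon^{1/2}v_0^h,\varepsilon^{-1/2}v_0^3)(x_h,\varepsilon x_3)$, where $v_0$ is small and analytic in $x_3$. The proof rests on one weighted $L^2$ estimate and two Sobolev inequalities, and uses no Littlewood–Paley theory. It also shows that the low-frequency hypothesis of the original theorem is unnecessary.

## 1. Introduction

Consider the Navier–Stokes equations on $\mathbb R^3$:
$$
\partial_tu+u\cdot\nabla u-\Delta u=-\nabla p,\qquad \operatorname{div}u=0,\qquad u|_{t=0}=u_0. \tag{NS}
$$
Write $x=(x_h,x_3)$, $\xi=(\xi_h,\xi_3)$ and $u=(u^h,u^3)$. Velocity fields are real and the Fourier transform is unitary. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\mathbb R^3)$, and set
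$$\|f\|_{H^{\sigma,s}}=\big\||\xi_h|^\sigma(1+\xi_3^2)^{s/2}\hat f\big\|.$$
The data below need not be smooth in $x_h$. A *global smooth solution* therefore means a solution in $C([0,\infty);L^2)$ that is $C^\infty$ on $(0,\infty)\times\mathbb R^3$.

**Theorem A** (Paicu and Z. Zhang [10]). *Let $a>0$ and $s>\frac12$. There are $\varepsilon_0,\eta>0$ such that, if $v_0$ is divergence free,*
$$\|e^{a|D_3|}v_0\|_{H^{0,s}}+\|e^{a|D_3|}v_0\|_{H^{-1/2,s}}\le\eta,$$
*and $0<\varepsilon<\varepsilon_0$, then* (NS) *has a global smooth solution for each of the data*
$$u_0=(\varepsilon^{1/2}v_0^h,\ \varepsilon^{-1/2}v_0^3)(x_h,\varepsilon x_3), \tag{1}$$
$$u_0=(\varepsilon^{-1/2}v_0^h,\ \varepsilon^{-3/2}v_0^3)(x_h/\varepsilon,x_3). \tag{2}$$

### Previous work

The data (1) are the case $\delta=\frac12$ of the family $\varepsilon^\delta(v_0^h,\varepsilon^{-1}v_0^3)(x_h,\varepsilon x_3)$. Chemin and Gallagher [4] treated well-prepared data, including $\delta=1$. Chemin, Gallagher and Paicu [5] treated $\delta=0$ on $\mathbb T^2\times\mathbb R$ for small analytic profiles.

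On $\mathbb R^3$, results for $0<\delta<\frac12$ were later obtained by Paicu and Z. Zhang [11] and by Han; see the account in [6]. Chen, Han and Lei [6] reached $\delta=0$ on $\mathbb R^n$ for $n\ge4$. We do not address these larger amplitudes.

There are also criteria without analyticity, of the form $\|u_0^h\|_X\exp(C\|u_0^3\|_{X'}^q)\ll1$ for critical spaces $X,X'$; see Paicu and P. Zhang [12] and, recently, Fujii [8]. They do not cover (1), where $u_0^3$ has critical size at least of order $\varepsilon^{-1/2}$ and $u_0^h$ is at best polynomially small.

The simplest proof of Theorem A that I know is the original one. It first proves product laws by Littlewood–Paley and Bony decompositions in both $x_h$ and $x_3$. It then proves two analytic energy estimates, in $H^{0,s}$ and in $H^{-1/2,s}$, each separately for $v^h$ and $v^3$, and couples them by a bootstrap. The second estimate serves to bound the loss of radius of analyticity. The later proof in [6] has the same two-level structure.

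### The result

**Theorem 1.** *There is an absolute constant $c>0$ with the following property. Let $u_0\in L^2(\mathbb R^3)$ be divergence free, and suppose that for some $R>0$ and $\varepsilon\in(0,1]$,*
$$\big\|e^{R|D_3|}(u_0^h,\varepsilon u_0^3)\big\|^2\le c\,\varepsilon R. \tag{3}$$
*Then* (NS) *has a global smooth solution $u$. Moreover, $w=(u^h,\varepsilon u^3)$ satisfies, for all $t\ge0$,*
$$\|e^{\frac R2|D_3|}w(t)\|^2+\int_0^t\|e^{\frac R2|D_3|}\nabla w\|^2\,d\tau\le\|e^{R|D_3|}w(0)\|^2. \tag{4}$$

**Theorem 1 implies Theorem A.** Both (1) and (2) are divergence free.

- For (1), $w(0)=\varepsilon^{1/2}v_0(x_h,\varepsilon x_3)$, and we take $R=a/\varepsilon$.
- For (2), $w(0)=\varepsilon^{-1/2}v_0(x_h/\varepsilon,x_3)$, and we take $R=a$.

In both cases a change of variables turns (3) into
$$\|e^{a|D_3|}v_0\|^2\le c\,a.$$
Since $\|\cdot\|\le\|\cdot\|_{H^{0,s}}$, Theorem A holds with $\eta=\sqrt{ca}$ and $\varepsilon_0=1$. The $H^{-1/2,s}$ hypothesis is not used. ∎

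### What is new

Two observations remove most of the earlier proof.

1. By a trace inequality and incompressibility, the dissipation of the energy being estimated already controls $u^3$ in $L^\infty_{x_3}L^4_{x_h}$, with the right power of $\varepsilon$. We can therefore let the radius of analyticity shrink at a rate proportional to this dissipation. The total loss is then bounded by the initial energy, so the $H^{-1/2,s}$ estimate and the coupled bootstrap disappear.
2. The half derivative in $x_3$ gained from the shrinking radius also controls the horizontal nonlinearity. We can therefore work in $L^2$ instead of $H^{0,s}$, so the dyadic decompositions and paraproducts disappear.

Several ingredients are borrowed. Exponential Fourier weights go back to Foias and Temam [7]. A radius that depends on the solution is due to Chemin [1] and is used in [5, 10]. The use of $\partial_3u^3=-\operatorname{div}_hu^h$ to avoid vertical derivatives goes back to [2]. Fourier majorants, the three-term splitting of the pressure and the inequality $|\xi_h|^{1/2}|\xi_3|^{1/2}\le|\xi|$ all appear in [10]. No result of these papers is assumed.

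### Classical facts used

We use the Sobolev embeddings $\dot H^{1/2}(\mathbb R^2)\subset L^4(\mathbb R^2)$ and $\dot H^{1/4}(\mathbb R)\subset L^4(\mathbb R)$. We also use two textbook facts from Leray's theory [9], valid for every divergence-free $u_0\in L^2$; see [3, Ch. 2–3] and [13, Ch. 6–8].

**(L1)** Let $J_n$ be the Fourier projection onto $\{|\xi|\le n\}$. The truncated system
$$\partial_tu-\Delta u=-J_n\Big(\sum_j\partial_j(u^ju)+\nabla p\Big),\quad -\Delta p=\sum_{i,j}\partial_i\partial_j(u^iu^j),\quad u(0)=J_nu_0 \tag{5}$$
has a real, divergence-free solution $u_n=J_nu_n\in C^1([0,\infty);L^2)$ with
$$\|u_n(t)\|^2+2\int_0^t\|\nabla u_n\|^2\,d\tau\le\|u_0\|^2. \tag{6}$$
A subsequence converges, weakly in $L^2$ for every $t$, to a *Leray solution*: a weak solution of (NS) that is weakly continuous in $L^2$ and satisfies (6).

**(L2)** A Leray solution that lies in $L^\infty(\tau,\infty;H^1)$ for every $\tau>0$ belongs to $C([0,\infty);L^2)$ and to $C^\infty((0,\infty);H^j)$ for every $j$.

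## 2. Two Sobolev inequalities

From now on
$$m=|\xi_h|,\qquad k=|\xi_3|,$$
and $\lesssim$ means $\le$ up to an absolute constant. In mixed norms, the subscripts $h$ and $v$ refer to $x_h$ and $x_3$, and the outer norm is written first.

**Lemma 2.** *If $f,g\in L^2(\mathbb R^3)$ have compactly supported Fourier transforms, then*
$$\|f^2\|\lesssim\|m\hat f\|\,\|k^{1/2}\hat f\|, \tag{7}$$
$$\|fg\|\lesssim\|m\hat f\|^{1/2}\,\|k\hat f\|^{1/2}\,\|m^{1/2}\hat g\|. \tag{8}$$
*By Plancherel, the same bounds hold for $\|\hat f*\hat f\|$ and $\|\hat f*\hat g\|$ respectively.*

*Proof.* Let $\Lambda=|D_h|^{1/2}$. The horizontal embedding, Minkowski's inequality and the vertical embedding give
$$\|f\|_{L^4}\lesssim\|\Lambda f\|_{L^4_vL^2_h}\le\|\Lambda f\|_{L^2_hL^4_v}\lesssim\|m^{1/2}k^{1/4}\hat f\|.$$
Squaring and applying Cauchy–Schwarz gives (7).

The function $\phi(x_3)=\|\Lambda f(\cdot,x_3)\|_{L^2_h}^2$ is integrable, and $\phi'=2\operatorname{Re}\langle|D_h|f,\partial_3f\rangle_{L^2_h}$. Hence
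$$\|f\|_{L^\infty_vL^4_h}^2\lesssim\sup\phi\le\int|\phi'|\,dx_3\le2\|m\hat f\|\,\|k\hat f\|.$$
Also $\|g\|_{L^2_vL^4_h}\lesssim\|m^{1/2}\hat g\|$. Hölder's inequality gives (8). ∎

## 3. Proof of Theorem 1

Fix $n$, write $u=u_n$ for the solution of (5), and put $w=(u^h,\varepsilon u^3)$. Then
$$\partial_tw-\Delta w=-J_nN,\qquad N=\sum_j\partial_j(u^jw)+(\nabla_hp,\ \varepsilon\partial_3p). \tag{9}$$
For a time $t$ and a radius $r$, define
$$F=e^{rk}|\hat w|,\qquad G=e^{rk}|\hat u^3|,\qquad Y=\|k^{1/2}F\|,\qquad Z=\big\||\xi|F\big\|.$$
The functions $F$ and $G$ are supported in $\{|\xi|\le n\}$. They are even because $u$ is real.

### Step 1. The nonlinear term

We claim that there is an absolute constant $K>0$ such that, for all $r\ge0$,
$$\big\langle F,\ e^{rk}|\hat N|\big\rangle\le K\varepsilon^{-1/2}\,Y Z^2. \tag{10}$$

The definition of $w$ and the identity $\xi_3\hat u^3=-\xi_h\cdot\hat u^h$ give
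$$\varepsilon G\le F,\qquad kG\le mF.$$
Thus $\|mG\|\le Z/\varepsilon$ and $\|kG\|\le Z$. Lemma 2 yields, for every compactly supported $H\in L^2$,
$$\|F*F\|\lesssim YZ,\qquad \|G*H\|\lesssim\varepsilon^{-1/2}Z\,\|m^{1/2}H\|. \tag{11}$$

Since $r\ge0$, the weight $e^{r|\xi_3|}$ is submultiplicative. As $|\hat u^h|\le|\hat w|$, it follows that
$$e^{rk}\Big|\sum_j\xi_j\widehat{u^jw}\Big|\lesssim m\,(F*F)+k\,(G*F),$$
$$e^{rk}|\xi|^2|\hat p|\lesssim m^2(F*F)+mk\,(G*F)+k^2(G*G).$$
Because $\varepsilon\le1$, the pressure contributes at most $|\xi||\hat p|$ to $|\hat N|$. So the left side of (10) is $\lesssim T_1+T_2+T_3$, where
$$T_1=\langle mF,\,F*F\rangle,\qquad T_2=\langle kF,\,G*F\rangle,\qquad T_3=\big\langle \tfrac{k^2}{|\xi|}F,\,G*G\big\rangle.$$
To bound these terms we use $m^{1/2}k^{1/2}\le|\xi|$ and the symmetry of $\langle A,B*H\rangle$ in real even functions $A,B,H$.

*The term $T_1$.* By (11), $T_1\lesssim YZ^2$.

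*The term $T_2$.* If $\xi=\alpha+\beta$, then
$$|\xi_3|\le|\alpha_3|+\min(|\xi_3|,|\beta_3|)\le|\alpha_3|+|\xi_3|^{1/2}|\beta_3|^{1/2}.$$
Therefore
$$T_2\le\langle F,\,(kG)*F\rangle+\langle k^{1/2}F,\,G*(k^{1/2}F)\rangle.$$
The first term is at most $T_1$, by $kG\le mF$ and symmetry. By (11), the second is
$$\lesssim Y\,\varepsilon^{-1/2}Z\,\|m^{1/2}k^{1/2}F\|\le\varepsilon^{-1/2}YZ^2.$$

*The term $T_3$.* The triangle inequality gives $k\,(G*G)\le2\,G*(kG)\le2\,G*(mF)$. By symmetry and (11),
$$T_3\le2\big\langle mF,\ G*\big(\tfrac k{|\xi|}F\big)\big\rangle\lesssim\varepsilon^{-1/2}Z^2\,\big\|\tfrac{m^{1/2}k}{|\xi|}F\big\|\le\varepsilon^{-1/2}YZ^2.$$
This proves (10).

### Step 2. The energy estimate

Set $c=K^{-2}$, and let the radius solve
$$r'(t)=-\frac{K^2}{2\varepsilon}\,Z(t,r(t))^2,\qquad r(0)=R.$$
By (6) and the frequency cutoff, $Z(t,r)^2$ is continuous, bounded, and uniformly Lipschitz in $r$ on $\{t\ge0,\ r\le R\}$. So this scalar equation has a global, nonincreasing $C^1$ solution. From now on $F,Y,Z$ are evaluated at $r=r(t)$.

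As long as $r(t)\ge0$, (9) and (10) give
$$\frac12\frac d{dt}\|F\|^2+Z^2-r'Y^2\le K\varepsilon^{-1/2}YZ^2\le\frac12Z^2+\frac{K^2}{2\varepsilon}Y^2Z^2.$$
The terms containing $Y^2$ cancel by the choice of $r$, leaving $\frac d{dt}\|F\|^2+Z^2\le0$. Hence
$$\|F(t)\|^2+\int_0^tZ^2\,d\tau\le\big\|e^{R|D_3|}(u_0^h,\varepsilon u_0^3)\big\|^2\le c\,\varepsilon R. \tag{12}$$
In particular,
$$R-r(t)=\frac{K^2}{2\varepsilon}\int_0^tZ^2\,d\tau\le\frac R2.$$
So $r$ never reaches $0$. Thus (12) and $r(t)\ge R/2$ hold for all $t\ge0$.

### Step 3. Smoothness

Let $b(t)=\||D_3|^{1/2}\nabla u(t)\|$. Since $Rk\le e^{Rk}\le e^{2rk}$ and $\varepsilon|\hat u|\le|\hat w|$, (12) gives
$$\int_0^\infty b^2\,dt\le\frac1{\varepsilon^2R}\int_0^\infty Z^2\,dt\le\frac c\varepsilon.$$
Test (5) with $-\Delta u$, integrate by parts, and apply (7) to the entries of $\nabla u$:
$$\frac12\frac d{dt}\|\nabla u\|^2+\|\Delta u\|^2\le\int|\nabla u|^3\,dx\le\|\nabla u\|\,\|\nabla u\|_{L^4}^2\lesssim b\,\|\nabla u\|\,\|\Delta u\|.$$
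By Young's inequality, $\frac d{dt}\|\nabla u\|^2\lesssim b^2\|\nabla u\|^2$. Gronwall's lemma gives, with $C$ absolute,
$$\|\nabla u(t)\|^2\le e^{C/\varepsilon}\|\nabla u(\tau)\|^2\qquad(0\le\tau\le t). \tag{13}$$
Integrating over $\tau\in(0,t)$ and using (6), we obtain
$$t\,\|\nabla u(t)\|^2\le e^{C/\varepsilon}\|u_0\|^2. \tag{14}$$

These bounds do not depend on $n$. By weak lower semicontinuity, the Leray solution given by (L1) satisfies (14). By (L2), it is a global smooth solution. Finally, (4) follows from (12) and $r\ge R/2$, by weak lower semicontinuity and Fatou's lemma. ∎

## 4. Complements

The following remarks are not needed for Theorem A.

**A scale-invariant criterion.** A divergence-free $u_0\in L^2$ generates a global smooth solution whenever, for some $R>0$,
$$\|e^{R|D_3|}u_0^h\|\;\|e^{R|D_3|}u_0\|\le\frac c2\,R.$$
Indeed, call the two factors $A$ and $B$. If $A=0$, then $\partial_3u_0^3=0$, so $u_0=0$. Otherwise take $\varepsilon=A/B\le1$. The left side of (3) is then at most $A^2+\varepsilon^2B^2=2\varepsilon AB\le c\varepsilon R$.

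**Regular data.** If also $u_0\in H^1$, then (13) with $\tau=0$ gives $u\in L^\infty(0,\infty;H^1)$. So $u$ is the usual strong solution on all of $[0,\infty)$.

**Uniqueness.** The solution $u$ of Theorem 1 is the only Leray solution with datum $u_0$. Let $\tilde u$ be another, and put $z=\tilde u-u$. By (4), the function
$$q(t)=\|\nabla u\|_{L^\infty_vL^2_h}\le\big(2\|\nabla u\|\,\|\partial_3\nabla u\|\big)^{1/2}$$
lies in $L^2(0,\infty)$. Moreover,
$$|\langle z\cdot\nabla u,z\rangle|\le q\,\|z\|_{L^2_vL^4_h}^2\lesssim q\,\|z\|\,\|\nabla z\|.$$
Test each equation against the other solution on $[\tau,t]$, where $u$ is smooth, and let $\tau\downarrow0$. Combining the result with the two energy inequalities gives
$$\|z(t)\|^2+2\int_0^t\|\nabla z\|^2\,d\tau\lesssim\int_0^tq\,\|z\|\,\|\nabla z\|\,d\tau.$$
Young's inequality and Gronwall's lemma give $z=0$.
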